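\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\St}{{\bf S}_3}
\newcommand{\Dt}{{\bf D}_2}
\newcommand{\Af}{{\bf A}_4}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\prf}{\medskip \noindent {\it Proof.} \quad}
\newcommand{\fin}{\quad $\square$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
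\numberwithin{equation}{section}

\begin{document}

\title{The Integral Cohomology Ring of a General Bianchi Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every square-free $d \neq 1,3$ we give generators and relations for the integral cohomology ring of $PSL_2(\calO_d)$, in all degrees, as an algebra over the cohomology of the underlying 3-manifold. The coefficients in the relations are given by loops in the singular set. By intersecting these loops with totally geodesic surfaces, we determine the products of the new generators with the degree one classes that are odd under $z \mapsto -z$. For infinitely many $d$, we show that even classes also give non-zero products.
\end{abstract}

\maketitle

\section{Introduction}
The integral cohomology of an arithmetic group has two sources, the quotient of the symmetric space and the finite subgroups. To know the ring one must also know how the two interact. For the Bianchi groups $\Gamma_d = PSL_2(\calO_d)$, Berkove \cite{Be} treated the eight cases $d = 1,2,3,5,6,7,10,11$, starting from a decomposition of each group. Integral homology groups of individual Bianchi groups are in \cite{S-V}, \cite{R-F} and \cite{R2}. For general $d$, Rahm \cite{R1} found the mod-2 and mod-3 cohomology above degree two, and described the ring there, in terms of the singular graph of the quotient. Kr\"amer's work \cite{K1,K2} classifies and counts the components of that graph. The position of the graph inside the quotient enters the formulas of Berkove and Rahm \cite{B-R} for $SL_2(\calO_d)$ as a parameter, which is computed one group at a time.

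In this paper we treat all $d \neq 1,3$ and all degrees. Theorem \ref{ring} presents $H^*(\Gamma_d;\Z)$ as an algebra over $H^*(M;\Z)$, where $M$ is the quotient of hyperbolic 3-space. The only variable coefficients in the relations are the values of degree one classes on singular loops, and the Poincar\'e duals of those loops. The involution $z \mapsto -z$ distinguishes odd and even classes. Theorem \ref{odd} shows, for every such $d$, that modulo $p$ the odd classes take all the values on the $p$-singular loops that oddness allows. When $p$ is unramified in $\Q(\sqrt{-d})$, Theorem \ref{count} turns this into a formula in the class group of a real quadratic field. For $p=3$ unramified, Theorem \ref{dual} also finds all odd relations among the Poincar\'e duals. It is tempting to expect that the even classes contribute nothing, and Theorem \ref{even} disproves this for infinitely many $d$. Our results correct some of the products in the 2002 version of \cite{Be}; see Remark \ref{compare}.

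We do not obtain a closed formula in $d$ for the whole ring. The ring $H^*(M;\Z)$, which vanishes above degree two, is an input, and no general formula is known even for its rank. We also have no general formula for the even part of the coefficients.

Our topological tool is the long exact sequence of a graph of groups, as in \cite{Be} and \cite{R1}. Our arithmetic tools are Nikulin's discriminant forms \cite{N} and the classes dual to geodesic surfaces, which go back to Millson \cite{Mi} and Kudla--Millson \cite{K-M}. We count intersections modulo $p$ by discarding free orbits, in the manner of Smith theory (compare \cite{T-V}). Section 2 collects background. Section 3 contains the calculations for one component of the singular graph and for one geodesic surface. Section 4 treats all $d \neq 1,3$, and Section 5 treats the unramified case and the family $d = 27k^2+6$.

\section{Background}
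Throughout, $d \neq 1,3$ is a square-free positive integer, and $K = \Q(\sqrt{-d})$ has discriminant $-D$ and ring of integers $\calO_d$. We write $\Gamma = \Gamma_d$, and $p$ is $2$ or $3$. Cohomology has integer coefficients unless others are shown. The group $\Gamma$ acts on hyperbolic 3-space $\Hy$, and $M = \Gamma \backslash \Hy$ is an oriented non-compact 3-manifold. The non-trivial stabilizers are $\Z/2$, $\Z/3$, the Klein four group $\Dt$, $\St$ and $\Af$.

Let $X_p \subset \Hy$ be the union of the axes of the elements of order $p$, and put $\Sigma_p = \Gamma \backslash X_p$. The cusp stabilizers are torsion-free, so $\Sigma_p$ is a compact graph. We call a point a {\it vertex} only if its valence is not two. The vertices of $\Sigma_2$ have group $\Af$ (valence one) or $\Dt$ (valence three), and those of $\Sigma_3$ have group $\St$ (valence one). An {\it edge} is a component of the complement of the vertices. Edges correspond to $\Gamma$-orbits of axes. An edge is an arc if an element of $\Gamma$ reverses its axis, and a circle otherwise. An oriented edge $e$ has a dual class $e^* \in H^1(\Sigma_p)$.

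A component of $\Sigma_3$ is a circle (type $o$) or an interval (type $\iota$). For $\Sigma_2$ we use the following consequence of Kr\"amer's theorems.

\begin{lemma} \cite[Corollary 7]{B-R}. A component of $\Sigma_2$ is a circle (type $o$), an edge joining two $\Af$ vertices (type $\iota$), three edges joining two $\Dt$ vertices (type $\theta$), or a loop at a $\Dt$ vertex together with an edge to an $\Af$ vertex (type $\rho$).
\end{lemma}

Let $\ep$ be the isometry $z \mapsto -z$, so that $PGL_2(\calO_d) = \Gamma \cup \ep\Gamma$. A class is {\it odd} or {\it even} if $\ep$ multiplies it by $-1$ or $+1$.

\begin{definition}
Choose an edge in each component of type $\theta$, compatibly with $\ep$. This is possible because an involution of three edges fixes one. Let $\calL_p$ consist of the circles of $\Sigma_p$, the loop of each $\rho$, and the two circuits through the chosen edge of each $\theta$, each with an orientation. We call its members {\it loops}. The Poincar\'e dual of a loop $C$ is written $[C] \in H^2(M)$.
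\end{definition}

The loops form a basis of $H_1(\Sigma_p)$ which $\ep$ permutes up to sign. Each loop $C$ has exactly one edge $e_C$ that lies on no other loop, and the $e_C^*$ form the dual basis.

For a component $Y$ of $\Sigma_p$, let $\calH^*(Y)$ be the $\Gamma$-equivariant cohomology of its preimage, localized at $p$. There is a long exact sequence \cite[Chapter VII]{Bro}
\begin{equation} \label{LES}
\cdots \stackrel{\delta}{\to} \calH^j(Y) \to \bigoplus_v H^j(\Gamma_v)_{(p)} \stackrel{\alpha}{\to} \bigoplus_e H^j(\Gamma_e)_{(p)} \stackrel{\delta}{\to} \cdots ,
\end{equation}
in which $\alpha$ is a difference of restrictions and $\delta(s) \cdot u = \delta(s \cdot res(u))$. Points of valence two may be omitted, apart from one on each circle, because $H^*(\St)_{(2)} \to H^*(\Z/2)_{(2)}$ and $H^*(\Af)_{(3)} \to H^*(\Z/3)_{(3)}$ are isomorphisms.

We also regard $\Gamma$ as an orthogonal group. Write $[a,b,c]$ for the Hermitian matrix with diagonal entries $a,c$ and upper right entry $b$. Put $q([a,b,c]) = |b|^2 - ac$ and $(x,y) = q(x+y)-q(x)-q(y)$. The matrices with $a,c \in \Z$ and $b \in \calO_d$ form an even lattice $L$ of signature $(3,1)$ and determinant $-D$. Its dual $L^\vee$ is given by $a,c \in \Z$ and $b\sqrt{-D} \in \calO_d$, and the form
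$$n(x) = D\,q(x)$$
is integer valued on $L^\vee$. The points of $\Hy$ are the rays of positive definite matrices, and $\gamma$ acts by $x \mapsto \gamma x \bar\gamma^t$. Call an isometry {\it positive} if it has determinant one and preserves the cone of positive definite matrices. Let $G$ be the group of isometries of $L$ that act trivially on $L^\vee/L$.

\begin{lemma} \cite[Corollary 2]{K-R-W}. $\Gamma$ is the group of positive elements of $G$. \label{kernel}
\end{lemma}

Now $\ep[a,b,c] = [a,-b,c]$, so $\ep$ acts as $-1$ on $L^\vee/L$. Hence the elements of $G$ of determinant one form the group $G_1 = \Gamma \cup (-\ep)\Gamma$. A {\it root} is a vector $r \in L$ with $q(r)=1$. The reflection $x \mapsto x - (x,r)r$ lies in $G$ and preserves the cone.

If $N \subset L$ is a primitive non-degenerate sublattice, then $L^\vee$ projects onto $N^\vee$ and $\det(L^\vee \cap N^\perp) = -\det N/D$. In particular,
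\begin{equation} \label{det}
\det (L \cap x^\perp) = -2n(x) \qquad \text{for $x \in L^\vee$ primitive with $n(x) \neq 0$.}
\end{equation}
An isometry of $N$ that is trivial on $N^\vee/N$, extended by the identity of $N^\perp$, moves each vector of $L^\vee$ by an element of $N$. It therefore lies in $G$.

Finally, we quote two classical results. The first applies because $L^\vee/L$ is generated by two elements.

\begin{lemma} \cite[Corollary 1.9.4 and Theorem 1.14.2]{N}. If $L'$ is an even lattice of signature $(3,1)$, then every isometry $L'^\vee/L' \to L^\vee/L$ of $\Q/\Z$-valued quadratic forms is induced by an isometry $L' \to L$. \label{nik}
\end{lemma}

\begin{lemma} \cite{W}. A primitive indefinite integral binary quadratic form of non-square discriminant represents infinitely many primes. \label{weber}
\end{lemma}

\section{Initial Calculations}
We begin with the finite groups. Let $t \in H^2(\Z/p)$ be the Euler class of the rotation about an oriented axis. In positive degrees $H^*(\Z/p) = \F_p[t]$ and $H^*(\St)_{(3)} = \F_3[t^2]$.

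\begin{lemma} \label{finite}
In positive degrees $H^*(\Dt)$ and $H^*(\Af)_{(2)}$ are the rings
\begin{align*}
R &= \F_2[a,b,w]/(w^2 + ab(a+b)), \\
R' &= \F_2[w,f,g]/(g^2+f^3+gw^2+w^4),
\end{align*}
where $a,b,w,f,g$ have degrees $2,2,3,4,6$. The classes that vanish on all subgroups of order two are the multiples of $w$. The integral Bockstein of a mod-2 class $u$ of degree two is $\lambda w$, where $\lambda$ counts the subgroups of order two on which $u$ is non-zero.
\end{lemma}

\prf The rings are standard; see \cite[Section 3]{Be}. Inside $H^*(\Dt;\F_2) = \F_2[X,Y]$ we have $a = X^2$, $b = Y^2$ and $w = Sq^1(XY)$. The ring $R'$ consists of the $\Z/3$-invariants, with $f = a^2+ab+b^2$ and $g = a^3+a^2b+b^3$. The second statement holds because a polynomial in $a,b$ vanishes on the three subgroups only if $ab(a+b)$ divides it. The third is linear in $u$, and is clear for $X^2$, $Y^2$ and $XY$. \fin

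Next we treat the components. From now on the subscript of a generator is its degree. For a loop $C$, the class $x_2(C)$ restricts to $t$ on the edges of $C$ and to $0$ on the other edges. In the table, $x_2$ and $\bar x_2$ are these classes for the loops of the component.

\begin{lemma} \label{comp}
In degrees at least two, $\calH^*(Y)$ is the graded-commutative ring in the table below. In the last three cases there are two further generators $w_3, \bar w_3$, with
$$4w_3 = 0, \qquad 2w_3 = 2\bar w_3, \qquad w_3 \bar w_3 = 0,$$
and we put $z_3 = 2w_3$. Every generator listed in the table is killed by $p$. A class $\sigma \in H^1(Y)$ satisfies $\sigma\, x_2(C) = \sigma(C)\, z_3$ and annihilates the other generators.
\end{lemma}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Type & Generators & Relation(s) \\
\hline
$o$ & $x_2, z_3$ & $z_3^2 = 0$ \\
\hline
$\iota$, $p=3$ & $z_3, y_4$ & $z_3^2 = 0$ \\
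\hline
$\iota$, $p=2$ & $f_4, g_6$ & $g_6^2 = f_4^3 + g_6(w_3^2+\bar w_3^2) + w_3^4 + \bar w_3^4$ \\
\hline
$\theta$ & $x_2, \bar x_2$ & $w_3^2 + \bar w_3^2 = x_2 \bar x_2 (x_2 + \bar x_2)$ \\
\hline
$\rho$ & $x_2, f_4, y_5, g_6$ & $\bar w_3 x_2 = \bar w_3 y_5 = 0$, \ $w_3^2 = x_2 f_4$, \\
 & & $w_3 y_5 = x_2 g_6$, \ $w_3 g_6 = f_4 y_5$, \\
 & & $y_5^2 = x_2^2 g_6 + x_2 f_4^2$, \ $y_5 g_6 = x_2 f_4 y_5 + f_4^2 w_3$, \\
 & & $g_6^2 = f_4^3 + x_2 f_4 g_6 + g_6 \bar w_3^2 + \bar w_3^4$ \\
\hline
\end{tabular}
\end{center}

\prf We use (\ref{LES}). For a circle, the monodromy preserves an oriented axis and so centralizes the edge group. Thus $\alpha = 0$, and with $z_3 = \delta(t)$ a basis is given by $x_2^k$ and $\delta(t^k) = z_3 x_2^{k-1}$. For an interval at $p=3$, the kernel of $\alpha$ gives the powers of $y_4$ and the cokernel gives $\delta(t^{2k+1}) = z_3 y_4^k$. In both cases $z_3^2 = 0$, since $z_3$ vanishes on the edge group.

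Now let $p=2$ and let $Y$ have two vertices. The edge groups have no cohomology in odd degrees. In degree $2k \geq 4$, the class $a^{k-1}b$ is non-zero on just one subgroup of order two, and $f^ig^j$ restricts to $t^{2i+3j}$. It follows that $\alpha$ is onto in all degrees above two. In degree two, the kernel of $\alpha$ is spanned by the $x_2(C)$, and its image consists of the elements supported on an even number of edges. So in degrees at least two, $\calH^*(Y)$ maps onto the ring of compatible pairs of vertex classes. The kernel has order two. Its generator $z$ has degree three and equals $\delta(t)$ for $t$ placed on any one edge.

Let $w_3$ and $\bar w_3$ lift the pairs $(w,0)$ and $(0,w)$. If $2w_3 = 0$, then $w_3$ is the Bockstein of a mod-2 class $u$. By Lemma \ref{finite}, $u$ is then non-zero on an odd number of half-edges at the first vertex and an even number at the second. This is impossible, as each edge has two ends. Hence $2w_3 = z$, and likewise $2\bar w_3 = z$. This settles degree three. In the other positive degrees the proposed ring is killed by $2$, so it remains to compare its reduction mod $2$ with the ring of compatible pairs.

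For types $\theta$ and $\iota$, two classes are compatible exactly when they are congruent modulo $w$. The compatible pairs therefore form a free module, with basis $1$ and $(w,0)$, over the diagonal copy of $R$ or $R'$. We take the listed generators to be diagonal. Then the relation in the table is that of Lemma \ref{finite} with $w = w_3 + \bar w_3$, and $w_3 \bar w_3 = 0$ says $w_3^2 = w w_3$. So the relations hold and are complete.

For type $\rho$, list the $\Dt$ vertex first. Choose $a$ to vanish on the edge leading to $\Af$, and put $c = a+b$. Then $b$ vanishes on one end of the loop and $c$ on the other. Set
$$x_2 = (a,0), \quad f_4 = (bc,f), \quad y_5 = (wc,0), \quad g_6 = (bc^2,g).$$
The relations follow from $w^2 = abc$ and $c^2 = ac+bc$. They reduce any monomial to a sum of the elements
$$x_2^i f_4^j \cdot \{1, w_3, y_5, g_6\}, \qquad \bar w_3^{\,k} f_4^j \cdot \{1,g_6\} \quad (k \geq 1).$$
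The second family is a basis of the compatible pairs with first entry zero. The ring $R$ is free over $\F_2[a,bc]$ on $1,c,w,wc$, and a class agrees on the two ends of the loop exactly when $bc$ divides its coefficient of $c$. So the first family projects to a basis of the possible first entries, and the relations are complete.

Finally, $\sigma = \delta(s)$ for a 1-cochain $s$ on $Y$. Then $\sigma\, x_2(C) = \sum_{e \subset C} s(e)\,\delta(t) = \sigma(C) z_3$. For any other generator the product is zero, because the generator vanishes on the edges (type $o$), or $\sigma = 0$ (type $\iota$), or $\delta$ vanishes above degree two (types $\theta$ and $\rho$). \fin

We turn to the lattice. Put $\nu = 4$ if $p=2$ and $\nu = 3$ if $p=3$, and let $\Delta = \nu D$, which is not a square. A {\it root plane} is a rank two sublattice $T \subset L$ on which $q$ is equivalent to $X^2+Y^2$ if $p=2$, or to $X^2+XY+Y^2$ if $p=3$. It has determinant $\nu$, and is primitive since it has no even overlattice. On $\Lambda_T = L^\vee \cap T^\perp$ the form $n$ is an integral binary form of discriminant $\Delta$.

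\begin{lemma} \label{axes}
The axes of order $p$ correspond bijectively to the root planes, by $T \mapsto \Hy \cap T^\perp$. If $h \in G$ acts on $T^\perp$ as a reflection fixing a primitive vector $x \in \Lambda_T$, then $n(x)$ divides $\nu$.
\end{lemma}

\prf Let $\gamma$ have order $p$, and let $T$ be the sublattice of $L$ orthogonal to its fixed plane. Since $\gamma \in G$ and $L^\vee$ projects onto $T^\vee$, we have $(1-\gamma)T^\vee \subset T$. So $\det T$ divides $\det(1-\gamma|_T) = \nu$. A positive even binary lattice with this property is a root plane. Conversely, the product of the reflections in two basis roots of a root plane has order $p$, and lies in $\Gamma$ by Lemma \ref{kernel}.

For the second statement, extend $x$ to a basis $x,y$ of $\Lambda_T$, and let $y_0$ be the component of $y$ orthogonal to $x$. Then $n(y_0) = -\Delta/4n(x)$ and $2y_0 = y - hy \in L$. Thus $q(2y_0) = -\nu/n(x)$ is an integer. \fin

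\begin{definition}
A primitive vector $x \in L^\vee$ is {\it good} if $n(x) = m\ell$, where $m$ is a positive divisor of $\nu$, $\ell$ is $1$ or a prime greater than $3$, and $\ell \equiv 1$ mod $4$ if $m=4$. When $p=3$ we also call $x$ good if $n(x) = 9$.
\end{definition}

\begin{lemma} Every $\Lambda_T$ contains a good vector. \label{exist}
\end{lemma}

\prf Let $m$ be the content of $n$ on $\Lambda_T$, so that $\Delta/m^2 \equiv 0,1$ mod $4$. Inspection of the cases $\Delta = 3d, 12d, 4d, 16d$ shows that $m$ divides $\nu$, and that $\Delta/16$ is odd if $m=4$. If $m \neq 4$, apply Lemma \ref{weber} to $n/m$. If $m=4$, write $n/4 = AX^2+BXY+CY^2$ with $A$ and $B$ odd. Its values at $(1,0)$ and $(1,2)$ differ by $2$ mod $4$, so after a change of basis $A \equiv 1$ mod $4$. Now apply Lemma \ref{weber} to the primitive form $AX^2+4BXY+16CY^2$, whose odd values are all $1$ mod $4$. \fin

\begin{lemma} \label{trans}
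If $x$ is good, its stabilizer in $G_1$ is transitive on the root planes orthogonal to $x$.
\end{lemma}

\prf Let $N = L \cap x^\perp$ contain the root plane $T$. Then $N = T + \Z(\mu+\zeta)$ with $\mu \in T^\vee$ and $\zeta \perp T$. By (\ref{det}), $q(\zeta) = -n(x)/\nu$, and so $q(\mu) \equiv n(x)/\nu$ mod $\Z$. The values of $q$ on $T^\vee/T$ are $0,\frac14,\frac14,\frac12$ or $0,\frac13,\frac13$, and classes with the same value are equivalent under $O(T)$. Hence $O(N)$ is transitive on the root planes in $N$.

We claim that every isometry of $N^\vee/N$ is induced by an isometry of $N$ preserving $T$. There are four cases. When $p=2$, let $r_1,r_2$ be orthogonal roots of $T$.

If $m=1$, then $N^\vee/N \cong \Z/2\ell$, whose only isometries are $\pm 1$.

If $m=3$ or $n(x)=9$, then $N = T \oplus \Z\zeta$. In the first case $N^\vee/N \cong \Z/3 \oplus \Z/2\ell$. In the second it is $\Z/2 \oplus (\Z/3)^2$, with the form $(X^2-Y^2)/3$ on the last summand. In both cases all isometries come from changing the signs of $T$ and $\zeta$.

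If $m=2$, we may take $\mu = (r_1+r_2)/2$. The Gram matrix of $N$ has rank two mod $2$, so $N^\vee/N \cong \Z/4 \oplus \Z/\ell$, and an isometry is a sign on each summand. The reflection exchanging $r_1$ and $r_2$ preserves $N$ and is trivial on $\Z/\ell$. It is not trivial on $N^\vee/N$, since it moves some vector of $N^\vee$ by $(r_1-r_2)/2 \notin N$. Together with $-1$ it gives all the isometries.

If $m=4$, then $N = T \oplus \Z\zeta$ with $q(\zeta) = -\ell$. The 2-part of $N^\vee/N$ is generated by its three classes of value $\frac14$, namely $r_1/2$, $r_2/2$ and $(r_1+r_2+\zeta)/2$. Only the first two are orthogonal to each other, so an isometry fixes or exchanges them. Exchanging $r_1,r_2$ and changing the sign of $\zeta$ therefore give all the isometries.

This proves the claim. Consequently any two root planes in $N$ are related by an isometry that is trivial on $N^\vee/N$, and this extends to an element of $G$ fixing $x$. Composing with the reflection in a root of $T$ corrects the determinant if necessary. \fin

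We now define the classes dual to geodesic surfaces. Let $S \subset L^\vee$ be a $\Gamma$-invariant set on which $n$ is a positive constant. The planes $x^\perp$, $x \in S$, form a locally finite family in $\Hy$. Let $1_x$ be the indicator function of the open half-space $(x, \cdot\,) > 0$, and put
$$I_S(P,Q) = \sum_{x \in S} \big(1_x(Q) - 1_x(P)\big), \qquad P,Q \in \Hy.$$
This finite sum is $\Gamma$-invariant and additive along paths. Hence $\phi_S(\gamma) = I_S(P,\gamma P)$ is a homomorphism $\Gamma \to \Z$, independent of $P$. It kills point stabilizers, so it is a class in $H^1(M)$. Taking $P$ on none of the planes shows that $\phi_{-S} = -\phi_S$. Therefore $\phi_S$ is odd whenever $S$ is $G_1$-invariant.

An {\it $S$-pair} is a pair $(x,T)$ with $T$ a root plane and $x \in S \cap \Lambda_T$. The part of the axis of $T$ on which $(x,\cdot\,) > 0$ is a ray. Its initial segment determines an oriented edge $e(x,T)$ of $\Sigma_p$.

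\begin{lemma} \label{smith}
The restriction of $\phi_S$ to $\Sigma_p$ is congruent mod $p$ to $\sum e(x,T)^*$, where the sum is over the $\Gamma$-orbits of $S$-pairs.
\end{lemma}

\prf The starting points of the rays give finitely many points of $\Sigma_p$. Subdivide $\Sigma_p$ into short arcs whose interiors avoid these points and have stabilizer exactly $\Z/p$. Lift an arc to a segment $[P,Q]$ on the axis of an element $\gamma$, with root plane $T$. The class $\phi_S$ is represented by the cochain with value $I_S(P,Q)$ on this arc.

The terms of $I_S(P,Q)$ are constant on $\gamma$-orbits, so modulo $p$ only the fixed vectors $x \in \Lambda_T$ count. Such a vector contributes $+1$ if its ray enters the segment from $P$, $-1$ if its ray enters from $Q$, and $0$ otherwise; here the ray is required to start at that endpoint. Each orbit of $S$-pairs whose ray begins along the given arc has a representative of this kind. It has only one, because an element of $\Gamma$ relating two of them fixes $[P,Q]$ pointwise and so is a power of $\gamma$. \fin

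\section{The Bianchi Groups $\Gamma_d$, $d \neq 1,3$}
In this section we assemble the ring and then study its coefficients.

\begin{theorem} \label{ring}
As a graded-commutative $H^*(M)$-algebra, $H^*(\Gamma_d)$ is generated by one copy of the generators of Lemma \ref{comp} for each component of $\Sigma_2$ and of $\Sigma_3$. The following is a complete set of relations.
\begin{enumerate}
\item The generators of each component satisfy the relations of Lemma \ref{comp}, except that $p\,x_2(C) = 0$ is replaced by $p\,x_2(C) = [C]$.
\item Generators of different components have product zero, and every generator annihilates $H^2(M)$.
\item A class $\sigma \in H^1(M)$ satisfies $\sigma\,x_2(C) = \sigma(C)\,z_3$, with $z_3$ in the component of $C$, and annihilates the other generators.
\end{enumerate}
\end{theorem}

\prf Stabilizers outside $X_p$ have order prime to $p$, so $H^*(M,\Sigma_p) \to H^*_\Gamma(\Hy,X_p)$ is an isomorphism at $p$. Comparing the sequences of the two pairs gives a sequence
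$$\cdots \to H^j(M) \to H^j(\Gamma) \oplus H^j(\Sigma_p) \to H^j_\Gamma(X_p) \to H^{j+1}(M) \to \cdots$$
which is exact after localizing at $p$. At primes greater than $3$, $M$ and $\Gamma$ have the same cohomology. Now $H^j(M) = 0$ for $j \geq 3$, and $H^j(\Sigma_p) = 0$ for $j \geq 2$. Also $H^j(\Sigma_p) \cong H^j_\Gamma(X_p)$ for $j \leq 1$, since finite groups have no $H^1$. We conclude that $H^1(\Gamma) = H^1(M)$, that $H^j(\Gamma) \cong \bigoplus_Y \calH^j(Y)$ for $j \geq 3$, and that
\begin{equation} \label{two}
0 \to H^2(M) \to H^2(\Gamma) \to \bigoplus_Y \calH^2(Y) \to 0
\end{equation}
is exact. Here $Y$ runs over the components of both graphs. In particular, the generators of degree at least three lift uniquely to $\Gamma$.

To lift $x_2(C)$, let $U \subset \Hy$ be the complement of the preimage of $C$. The groups $H^j(\Hy,U)$ vanish for $j<2$, so $H^2_\Gamma(\Hy,U) = \operatorname{Hom}(H_1(U),\Z)^\Gamma$. The group $H_1(U)$ is generated by meridians, and each covers a meridian of $C$ exactly $p$ times. Hence the pullback of the Thom class of $C \subset M$ is $p$ times a unique class of $H^2_\Gamma(\Hy,U)$. Define $x_2(C)$ to be the image of that class in $H^2(\Gamma)$. Then $p\,x_2(C) = [C]$. On a disc normal to an axis over $C$, the divided class is the equivariant Thom class, so $x_2(C)$ restricts to $t$ on the edge group. Every other edge group fixes a point of $U$, so there the restriction is zero. Thus $x_2(C)$ lifts the class of the same name.

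The remaining relations have degree at least three. They can be checked on the components, where they hold by Lemma \ref{comp} and because $H^2(M)$ restricts to zero. So the algebra $B$ defined by the presentation maps to $H^*(\Gamma)$. This map is an isomorphism in degrees at most one, and in degree two by (\ref{two}). By relations (2) and (3), the higher part of $B$ is spanned by monomials in the generators of single components. Since $p\,x_2(C) = [C]$ annihilates all generators, these monomials obey all the relations of Lemma \ref{comp}. That lemma now shows that the map is bijective in the higher degrees too. \fin

By Theorem \ref{ring}, the products of degree at least three depend only on the graphs and on the map $H^1(\Gamma) \to H^1(\Sigma_p;\F_p)$ for $p = 2,3$. An odd class satisfies $\sigma(\ep C) = -\sigma(C)$, and so vanishes on any loop with $\ep C = C$. Modulo $p$ there is no other constraint.

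\begin{theorem} \label{odd}
Let $C \in \calL_p$, and suppose $\ep C \neq C$ as oriented loops. Then there is an odd class $\sigma_C \in H^1(\Gamma_d)$ such that
$$\sigma_C(C) \equiv 1, \qquad \sigma_C(C') \equiv 0 \pmod p$$
for all $C' \in \calL_p$ other than $\pm C$ and $\pm \ep C$. In particular $\sigma_C\, x_2(C) = z_3 \neq 0$. The odd classes of $H^1(\Gamma_d)$ and the odd classes of $H^1(\Sigma_p)$ have the same image in $H^1(\Sigma_p;\F_p)$.
\end{theorem}

\prf Let $T$ be a root plane whose axis lies over $e = e_C$. For a good vector $x \in \Lambda_T$ put $S = G_1 x$, so that $\phi_S$ is odd. By Lemma \ref{trans}, the $S$-pairs form one $G_1$-orbit. Each is therefore $\Gamma$-equivalent to $(x,T)$ or to $(-\ep x,\ep T)$.

Suppose $\ep C \neq -C$, and choose $x$ by Lemma \ref{exist}. The two pairs lie over the different edges $e$ and $\ep e$, so they are inequivalent. Lemma \ref{smith} gives $\phi_S \equiv \pm e^* \pm (\ep e)^*$.

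Suppose $\ep C = -C$. Then some $h \in \ep\Gamma$ reverses the axis of $T$. On $T^\perp$ it is a reflection, negating a primitive vector $x \in \Lambda_T$ with $n(x) > 0$. Lemma \ref{axes}, applied to $-h \in G$, shows that $n(x)$ divides $\nu$. So this $x$ is good, and we use it. The element $-h \in G_1 \setminus \Gamma$ fixes $(x,T)$, so there is only one $\Gamma$-orbit of pairs, and $\phi_S \equiv \pm e^*$.

In both cases we take $\sigma_C = \pm\phi_S$. The last statement follows because the odd part of $H^1(\Sigma_p)$ is spanned by the classes $e^* - (\ep e)^*$ from the first case and the classes $e^*$ from the second. \fin

If $H^1(PGL_2(\calO_d);\Q) = 0$, or if $\ep$ reverses every loop, the $\sigma_C$ span the whole image of $H^1(\Gamma_d)$ in $H^1(\Sigma_p;\F_p)$. Without either hypothesis we have the following.

\begin{corollary} \label{decomp}
For every component of type $\theta$ or $\rho$, the class $2w_3$ is a product of classes of degrees one and two. The same holds for the class $z_3$ of every circle of $\Sigma_p$, provided $-1$ is not the norm of a unit from $K(\sqrt{-\nu})$ to $K$.
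\end{corollary}

\prf For $d=2$ the first statement is in \cite[Theorem 4.1]{Be}. Let $d>3$. We claim that $\ep$ fixes no vertex of $\Sigma_2$. A lift of a vertex is spanned by a primitive $y \in L^\vee$, and if an element of $\ep\Gamma$ fixes $y$, then $2y \in L$. The positive lattice $N = L \cap y^\perp$ contains two root planes. So it contains a root lattice of rank three, whose determinant is $4$, $6$ or $8$. By (\ref{det}), $q(2y) = -2\det N/D$. Hence $D$ divides $12$ or $16$, which is false.

It follows that $\ep$ preserves no component of type $\rho$. If it preserves a $\theta$, it exchanges the vertices. With the three edges oriented alike and $e_3$ the chosen one, it then sends the loop $e_i - e_3$ to some $-(e_j - e_3)$. So Theorem \ref{odd} applies to all these loops.

If $C$ is a circle and $\ep C = C$, then a matrix of determinant $-1$ in $GL_2(\calO_d)$ preserves an oriented axis over $C$. It commutes with the rotation matrix $\gamma$ of that axis, so it is a unit of norm $-1$ in $K[\gamma] \cong K(\sqrt{-\nu})$. \fin

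\section{The Bianchi Groups with $p \nmid D$, and $\Gamma_{27k^2+6}$}
Suppose first that $p \nmid D$. Then $\Delta$ is the discriminant of the real quadratic field $F = \Q(\sqrt\Delta)$, in which $(p) = \fp^2$. Let $\calC$ be the narrow class group of $F$ modulo the class of $\fp$, and let $\eta \in \calC$ be the class of $(\sqrt\Delta)$. Write $h$ for the order of $\calC$, and $h_1$, $h_\eta$ for the numbers of square roots of $1$, $\eta$ in $\calC$. The count of components below is a form of Kr\"amer's \cite{K1}. We derive it again because we need the action of $\ep$.

\begin{theorem} \label{count}
Let $p \nmid D$. The $\Gamma$-orbits of oriented axes of order $p$ correspond to the elements of $\calC$, in such a way that $\ep$ acts by $\fa \mapsto \eta\fa$ and reversal by $\fa \mapsto \eta\fa^{-1}$. The graph $\Sigma_p$ consists of $h_\eta$ intervals and $(h-h_\eta)/2$ circles. The image of the odd classes of $H^1(\Gamma_d)$ in $H^1(\Sigma_p;\F_p)$ is zero if $\eta=1$, and otherwise has dimension
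$$(h + h_1 - h_\eta)/4.$$
If $\calC$ is killed by $2$, this image is all of $H^1(\Sigma_p;\F_p)$.
\end{theorem}

\prf Let $T_0$ be the root plane of an element of order $p$ in $PSL_2(\Z)$. That element fixes $[0,1/\sqrt{-D},0]$, where $n=1$. So we may identify $T_0^\perp \subset L \otimes \Q$ with $F$, the form $n$ with the norm, and $\Lambda_{T_0}$ with the ring of integers $\calO_F$. Write $x'$ for the conjugate of $x \in F$. Orient the axis of $T_0$ towards the half-spaces of the totally positive elements of $F$.

By Witt's theorem, every oriented axis of order $p$ is the image of this one under a positive isometry $j$ of $L \otimes \Q$ with $jT_0 \subset L$. To $j$ we attach the even lattice $L' = j^{-1}L \supset T_0$ and the induced isometry $\bar\jmath : L'^\vee/L' \to L^\vee/L$. The pair $(L',\bar\jmath)$ determines $\Gamma j$ by Lemma \ref{kernel}. Every such pair occurs by Lemma \ref{nik}, since $-\ep$ and a root reflection let us make $j$ positive. The axis determines $j$ up to $SO(T_0)$ and multiplication by a totally positive $\xi \in F$ of norm one. We must classify the pairs modulo these operations.

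On $\fb = L'^\vee \cap F$ the norm is integral, of fundamental discriminant $\Delta$. So $\fb$ is a fractional ideal of norm one. Thus $\fb = \fa/\fa'$, where $\fa$ is prime to $\Delta$ and unique up to a rational factor. Away from $p$ we have $L'^\vee = T_0 \oplus \fb$. At $p$, the lattice $L'$ is unimodular, and is obtained by gluing $T_0$ to $\calO_F$ along their discriminant forms. The group $SO(T_0)$ induces all isometries of $T_0^\vee/T_0$, so it permutes the gluings transitively. Hence the lattices $L'$, modulo $SO(T_0)$, correspond to the ideals $\fb$ of norm one.

For each $\fb$, the group $L'^\vee/L'$ is the sum over the primes $\ell \mid D$ of $\calO_{F,\ell}/(\sqrt\Delta)$, as is $L^\vee/L$. Each summand has exactly two isometries. For odd $\ell$ it is cyclic of order $\ell$. For $\ell=2$ one checks this on the 2-part of the form $(X^2+dY^2)/4d$ on $\Z/2d \oplus \Z/2$. Write $\xi = \beta/\beta'$ with $\beta$ totally positive. Then $\xi$ acts trivially at $\ell$ exactly when $\beta$ has even valuation there. Indeed, $\beta - \beta'$ is divisible by $\sqrt\Delta$ when $\beta$ is a local unit, and generates $(\sqrt\Delta)$ when $\beta$ is a uniformizer. We can therefore arrange that $\bar\jmath = 1$. The remaining freedom is a totally positive $\beta$ prime to $D$, which multiplies $\fa$ by the part of $(\beta)$ prime to $\fp$. So the orbits correspond to $\calC$.

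The action of $\ep$ replaces $\bar\jmath$ by $-1$. This is undone by $\xi = -\beta/\beta'$, where now $\beta$ is prime to $\Delta$ and has negative norm. Since $(\beta)$ has class $\eta$, we get $\fa \mapsto \eta\fa$. The axis of $T_0$ is reversed by $x \mapsto -x'$ together with a reflection of $T_0$. This replaces $\fb$ by $\fb'$ and $\bar\jmath$ by $-1$, so reversal is $\fa \mapsto \eta\fa^{-1}$.

The arcs thus correspond to the solutions of $\fa^2 = \eta$, and the other classes give the circles in pairs. When $p=2$ there are no trivalent vertices, since these occur only if every odd prime factor of $d$ is $1$ mod $4$ \cite[Satz 6.8]{K2}. If $\eta=1$, then $\ep C = C$ for each circle. If $\eta \neq 1$, then $\ep$ reverses the $h_1/2$ circles with $\fa^2=1$ and exchanges the rest in $(h-h_1-h_\eta)/4$ pairs. Theorem \ref{odd} gives the dimension. If $\calC$ is killed by $2$, this dimension equals the number of circles. \fin

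At the prime $3$, closed geodesic surfaces also give information on the relations $3x_2(C) = [C]$.

\begin{theorem} \label{dual}
Let $3 \nmid d$. Consider the map $C \mapsto [C]$ from the odd part of $H_1(\Sigma_3;\F_3)$ to $H^2(M)/3H^2(M)$. It is injective if $d \equiv 1$ mod $3$, and its kernel has dimension one if $d \equiv 2$ mod $3$.
\end{theorem}

\prf Let $\chi$ be the genus character of the narrow class group attached to $\Delta = (-3)(-D)$. On ideals prime to $3$ it is the norm mod $3$. It is non-trivial, and $\chi(\fp) = \left(\frac{-D}{3}\right)$. Take an ideal $\fa$ prime to $\Delta$ and a narrow class $\fc$ with $\chi(\fc) = -1$. Choose split primes $\fl_1$, $\fl_2$ in the narrow classes $\fc$, $\fa^{-2}\fc^{-1}$, with distinct norms $\ell_1$, $\ell_2$. Both norms are $2$ mod $3$. Let $x$ be a totally positive generator of $\fl_1\fl_2\fa/\fa'$. It is a unit at the primes dividing $D$, so it defines a class in $L^\vee/L$. Let $S$ be the set of vectors in that class with $n = \ell_1\ell_2$.

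Given an $S$-pair $(y,T)$, orient its axis by its ray. In the preceding proof we can choose $j$ with $jx = y$, and this choice is unique up to $SO(T_0)$. Then $\bar\jmath$ fixes the unit $x$, so $\bar\jmath = 1$. Thus the orbits of $S$-pairs correspond to the ideals $\fb$ of norm one that contain $x$. There are four, coming from $\fa$, $\fa\fl_1$, $\fa\fl_2$ and $\fa\fl_1\fl_2$. Their classes are $\fa^{\pm1}$ and $(\fa\fc)^{\pm1}$.

By Theorem \ref{count}, an odd cycle is a function $\psi : \calC \to \F_3$ with $\psi(\eta\fa) = -\psi(\fa)$ and $\psi(\fa^{-1}) = \psi(\fa)$. Lemma \ref{smith} gives
$$\phi_S(\psi) = 2\psi(\fa) + 2\psi(\fa\fc).$$
For $y \in S$, Witt's theorem shows that the rational form on $y^\perp$ is $X^2+XY+Y^2 - \frac13\ell_1\ell_2Z^2$, which is anisotropic at $\ell_1$. So if $v \in L$ is isotropic, then $|(y,v)| \geq 1$ for all $y \in S$, and the planes $y^\perp$ all miss some horoball at $v$. Hence $\phi_S$ vanishes on the cusp groups and lifts to $H^1_c(M)$. The Poincar\'e pairing of this lift with $[C]$ is $\phi_S(C)$.

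If $\psi$ is in the kernel, it follows that $\psi(\fa\fc) = -\psi(\fa)$ whenever $\chi(\fc) = -1$. Such $\fc$ generate the narrow class group, so $\psi = \psi(1)\chi$, and the kernel has dimension at most one. If $d \equiv 1$ mod $3$, then $\chi(\fp) = -1$ while $\psi(\fp) = \psi(1)$, so $\psi=0$.

If $d \equiv 2$ mod $3$, reduction modulo a prime over $3$ gives a homomorphism $\Gamma \to PSL_2(\F_3) \to \Z/3$. It is odd, and is non-zero on the elements of order $3$ in $PSL_2(\Z)$. By (\ref{two}), its Bockstein is $\omega + \sum_{C \in \calL_3} \psi_C\, x_2(C)$, where $\omega \in H^2(M)$ and $\psi$ is a non-zero odd cycle mod $3$. Multiplying by $3$ gives $\sum \psi_C [C] = -3\omega$. \fin

We finish by showing that the odd classes do not always account for all the products. An elementary sieve shows that the next theorem covers infinitely many $d$, beginning with $33$ and $114$.

\begin{theorem} \label{even}
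Let $d = 27k^2+6$ be square-free, with $k \geq 1$. Then there are a circle $C \subset \Sigma_3$ and an even class $\sigma \in H^1(\Gamma_d)$ with $\sigma\,x_2(C) \neq 0$.
\end{theorem}

\prf Put $m = 9k^2+2$, so that $d = 3m$ and $D = 4d$. The roots $[m+1, 2-\sqrt{-d}, 3]$ and $[1,1,0]$ have inner product $1$ and span a root plane $T$. The vectors
$$x = \Big[1, \frac{3}{2\sqrt{-d}}, 0\Big], \qquad y = \Big[\frac{m+1}{3},\ \frac12 - \frac{\sqrt{-d}}{3},\ 1\Big]$$
lie in $\Lambda_T$, are orthogonal, and have $n(x) = 9$ and $n(y) = -m$. Since $36m = \Delta$, they are a basis, and the form on $\Lambda_T$ is $9X^2 - mY^2$.

Congruences mod $3$ and $9$ show that this form does not represent $-1$ or $\pm3$. It does not represent $1$ either. Indeed, $\sqrt m$ has continued fraction $[3k; \overline{3k,6k}]$, so the units of norm one in $\Z[\sqrt m]$ are $\pm(m-1+3k\sqrt m)^i$, and their rational parts are prime to $3$. By Lemma \ref{axes}, no element of $\Gamma$ or of $\ep\Gamma$ reverses the axis of $T$. So the axis covers a circle $C$ with $\ep C \neq -C$.

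Modulo the prime of $K$ over $3$ we have $x \equiv [1,0,0]$. Hence every vector of $S = \Gamma x$ has first entry $0$ or $1$ mod $3$, and $-\ep x \notin S$. The stabilizer of $x$ in $G_1$ therefore lies in $\Gamma$. As $x$ is good, Lemma \ref{trans} shows that there is one $\Gamma$-orbit of $S$-pairs. By Lemma \ref{smith}, $\phi_S \equiv \pm e_C^*$ mod $3$. The even class $\sigma = \phi_S + \ep^*\phi_S$ then has $\sigma(C) \equiv \pm1$ or $\pm2$, and Theorem \ref{ring} finishes the proof. \fin

\begin{remark} \label{compare}
Our rings differ from those in the 2002 version of \cite{Be} in three ways. First, a class of order four in degree three restricts to $w$ on some Klein four group, so its square is not zero. This affects $d = 2,5,6,10,11$, and also $d=3$, whose 2-primary ring is that of type $\iota$. Second, for $d = 5,10$ the graph $\Sigma_2$ is of type $\theta$, so by Corollary \ref{decomp} there are non-zero 2-primary products with degree one classes. Third, for $d=10$ the graph $\Sigma_3$ is one circle, reversed by $\ep$, so Theorem \ref{dual} excludes the relation $3x_2=0$. Fl\"oge's presentation \cite{Fl} confirms this: in his generators, the relation $D^{-1}ALSD = S^{-1}AB$ kills the element $S$ of order three in the abelianization.
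\end{remark}

\begin{remark}
Berkove asked whether the ring detects number theoretic information. Additively it does, by \cite{K1} and \cite{R1}. Theorems \ref{count} and \ref{dual} show that real quadratic class groups also govern the odd part of the relations. We do not know whether an even class can be non-zero mod $p$ on $\Sigma_p$ when $p \nmid D$. By Theorem \ref{count}, this cannot enlarge the image of $H^1(\Gamma_d)$ unless $\calC$ has an element of order greater than two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} E. Berkove, \textit{The Integral Cohomology of the Bianchi Groups}, arXiv preprint, September 2002 (the version cited here); Trans. Amer. Math. Soc. \textbf{358} (2006), 1033--1049.

\bibitem{B-R} E. Berkove and A. D. Rahm, \textit{The Mod 2 Cohomology Rings of $SL_2$ of the Imaginary Quadratic Integers}, with an appendix by A. Page, J. Pure Appl. Algebra \textbf{220} (2016), 944--975; arXiv:1507.06144.

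\bibitem{Bro} K. Brown, \textit{Cohomology of Groups}, Springer-Verlag, 1982.

\bibitem{Fl} D. Fl\"oge, \textit{Zur Struktur der $PSL_2$ \"uber einigen imagin\"ar-quadratischen Zahlringen}, Math. Z. \textbf{183} (1983), 255--279.

\bibitem{K1} N. Kr\"amer, \textit{Die Konjugationsklassenanzahlen der endlichen Untergruppen in der Norm-Eins-Gruppe von Maximalordnungen in Quaternionenalgebren}, Diplomarbeit, Bonn, 1980.

\bibitem{K2} N. Kr\"amer, \textit{Imagin\"arquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen}, arXiv:1207.6460.

\bibitem{K-R-W} A. Krieg, J. Rodriguez and A. Wernz, \textit{The Maximal Discrete Extension of $SL_2(\calO_K)$ for an Imaginary Quadratic Number Field $K$}, Arch. Math. \textbf{113} (2019), 37--41; arXiv:1811.08251.

\bibitem{K-M} S. Kudla and J. Millson, \textit{Intersection Numbers of Cycles on Locally Symmetric Spaces and Fourier Coefficients of Holomorphic Modular Forms in Several Complex Variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

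\bibitem{Mi} J. Millson, \textit{On the First Betti Number of a Constant Negatively Curved Manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem{N} V. V. Nikulin, \textit{Integral Symmetric Bilinear Forms and Some of Their Applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{R1} A. D. Rahm, \textit{Accessing the Cohomology of Discrete Groups Above Their Virtual Cohomological Dimension}, J. Algebra \textbf{404} (2014), 152--175; arXiv:1112.4262.

\bibitem{R2} A. D. Rahm, \textit{Higher Torsion in the Abelianization of the Full Bianchi Groups}, LMS J. Comput. Math. \textbf{16} (2013), 344--365; arXiv:1207.7133.

\bibitem{R-F} A. D. Rahm and M. Fuchs, \textit{The Integral Homology of $PSL_2$ of Imaginary Quadratic Integers with Non-trivial Class Group}, J. Pure Appl. Algebra \textbf{215} (2011), 1443--1472; arXiv:0903.4517.

\bibitem{S-V} J. Schwermer and K. Vogtmann, \textit{The Integral Homology of $SL_2$ and $PSL_2$ of Euclidean Imaginary Quadratic Integers}, Comment. Math. Helv. \textbf{58} (1983), 573--598.

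\bibitem{T-V} D. Treumann and A. Venkatesh, \textit{Functoriality, Smith Theory, and the Brauer Homomorphism}, Ann. of Math. \textbf{183} (2016), 177--228.

\bibitem{W} H. Weber, \textit{Beweis des Satzes, dass jede eigentlich primitive quadratische Form unendlich viele Primzahlen darzustellen f\"ahig ist}, Math. Ann. \textbf{20} (1882), 301--329.

\end{thebibliography}

\end{document}
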